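# Derived reconstruction of tensor categories: a criterion at the unit, and counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition, involving only the block of the unit object, for a monoidal derived equivalence of tensor categories to send simple objects to shifts of simple objects. This removes the hypotheses of Yu's reconstruction theorem from all blocks but one, and weakens them on that block. We also prove reconstruction for all braided tensor categories of moderate growth, in any characteristic, and for all tensor categories with a nonzero object of finite projective dimension. Finally, we show that reconstruction is false in general, both for symmetric tensor categories and for comodule categories of finitely generated Hopf algebras.

## 1. Introduction

Let $k$ be an algebraically closed field. A *tensor category* is an essentially small $k$-linear abelian rigid monoidal category with $\operatorname{End}(\mathbf 1)=k$ in which every object has finite length. All functors are $k$-linear, and monoidal functors are strong monoidal.

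A *monoidal derived equivalence* is an equivalence $F:D^b(\mathcal C)\to D^b(\mathcal D)$ that is both triangulated and monoidal. It is *simple-shifted* if it sends each simple object of $\mathcal C$ to a shift of a simple object of $\mathcal D$. The reconstruction problem asks whether the existence of a monoidal derived equivalence forces $\mathcal C$ and $\mathcal D$ to be tensor equivalent.

### Known results

Xu and Zheng [XZ] proved reconstruction for categories with finitely many simple objects. Yu raised the general question in [Yu1], and Tan [Tan] settled the semisimple case. The strongest result we know contains both cases.

**Theorem (Yu [Yu2]).** *Let $F$ be a monoidal derived equivalence. Suppose that **every** block of $\mathcal C$ satisfies one of the following conditions.*

- *(i) For each simple $S$ in the block, $S\otimes S^*$ or $S^*\otimes S$ lies in a tensor subcategory with finitely many simple objects.*
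- *(ii) Each simple object in the block is self-dual.*
- *(iii) There is a simple $S_0$ in the block such that each simple object of the block is $L\otimes S_0\otimes R$, with $L,R$ invertible and $F(L\otimes R)\in\mathcal D$.*

*Then $F$ is simple-shifted, and $\mathcal C$ and $\mathcal D$ are tensor equivalent.*

### New results

Let $\mathcal C_0$ be the block containing $\mathbf 1$. A morphism in a derived category is a *ghost* if it induces zero on all cohomology objects.

**Theorem A.** *For a monoidal derived equivalence $F:D^b(\mathcal C)\to D^b(\mathcal D)$ between arbitrary tensor categories, the following are equivalent.*

- *(a) $F$ is simple-shifted.*
- *(b) $H^0F(v)\neq0$ for every nonzero morphism $v:\mathbf 1\to M$ in $\mathcal C$.*
- *(c) A morphism $f$ is a ghost if and only if $F(f)$ is a ghost.*
- *(d) $F(\mathcal C_0)\subseteq\mathcal D$.*
- *(e) For some $n\ge1$, no simple $S\in\mathcal C_0$ has $\mathbf 1$ as a composition factor of $H^{-n}F(S)$.*

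*When these hold, $\bigoplus_iH^iF:\mathcal C\to\mathcal D$ is a tensor equivalence.*

Say that an object $X$ has *finite type* if only finitely many simple objects occur as composition factors of the powers $X^{\otimes m}$. Say that $\mathcal C$ has *moderate growth* if, for each $X$, the length $\ell(X^{\otimes m})$ is at most exponential in $m$.

**Theorem B.** *Suppose that $\mathcal C$ satisfies at least one of the following conditions.*

1. *For all but finitely many simple $S\in\mathcal C_0$, the object $S\otimes S^*$ or $S^*\otimes S$ has finite type.*
2. *All but finitely many simple objects of $\mathcal C_0$ are self-dual.*
3. *Some nonzero object of $\mathcal C$ has finite projective or injective dimension.*
4. *$\mathcal C$ is braided and has moderate growth.*

*Then every monoidal derived equivalence $D^b(\mathcal C)\to D^b(\mathcal D)$ is simple-shifted, and $\mathcal C$ and $\mathcal D$ are tensor equivalent. No hypothesis is imposed on the tensor category $\mathcal D$.*

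Parts (1) and (2) contain Yu's theorem. On the block $\mathcal C_0$, condition (i) implies (1), and (ii) implies (2). Condition (iii) gives $\mathbf 1\cong L\otimes S_0\otimes R$, so all simple objects of $\mathcal C_0$ are invertible and (1) holds.

Part (3) covers all tensor categories with enough projectives. Part (4) covers, in every characteristic, the finite-dimensional representations of all groups, Lie algebras, affine group schemes and quasitriangular Hopf algebras.

Already $\operatorname{Rep}SL_3$ in characteristic $p$ lies outside Yu's theorem. The simple module $L(3p\omega_1)$ belongs to $\mathcal C_0$ [Jan, II.7.2]. It is neither invertible nor self-dual, and its product with its dual has nonzero highest weight, so is not of finite type.

Our last result answers the general question negatively.

**Theorem C.** *Over $\mathbb C$ there are pairwise inequivalent tensor categories $\mathcal L_1,\mathcal L_2,\dots$ that are all monoidally derived equivalent. There is such a family of each of the following kinds:*

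- *symmetric tensor categories, with symmetric monoidal derived equivalences;*
- *categories of finite-dimensional comodules over finitely generated Hopf algebras.*

Comodule categories have moderate growth. Hence neither hypothesis in Theorem B(4) can be dropped.

### Sources of ideas

The boundedness argument in Lemma 4.1 comes from [XZ]. The duality argument in the proof of B(2) adapts one in [Yu2]. Our use of tensor powers of extension classes follows Balmer's nilpotence criterion for the homological spectrum [Bal, Theorem A.1]. Hyslop [Hys] proved a nilpotence theorem related to B(4) for rational symmetric Schur-finite categories.

Rigid categories generated by universal morphisms were used in [BHR] and [Cou] to disprove the "nerves of steel" conjecture. For Theorem C we combine such categories with the reflection functors of [BGP] and with hearts of linear complexes, as in [AR].

## 2. Preliminaries

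We use the following standard facts [EGNO, Chapter 4]. In a tensor category, $\otimes$ and duality are exact, and $\mathbf 1$ is simple. A tensor product of nonzero objects is nonzero, and therefore so is a tensor product of nonzero morphisms. Hom spaces are finite-dimensional, since $\operatorname{Hom}(X,Y)\cong\operatorname{Hom}(\mathbf 1,Y\otimes X^*)$.

The category $D^b(\mathcal C)$ is rigid, and it is the direct sum of the derived categories of the blocks of $\mathcal C$. By the Künneth formula [Big, Theorem 4.1], total cohomology $H=(H^i)_i$ is a monoidal functor from $D^b(\mathcal C)$ to the tensor category of finitely supported graded objects of $\mathcal C$.

For $X\ne0$, let $a(X)$ and $b(X)$ be the lowest and highest degrees of nonzero cohomology. Then
$$a(X\otimes Y)=a(X)+a(Y),\qquad b(X\otimes Y)=b(X)+b(Y),\qquad a(X^*)=-b(X).\tag{2.1}$$

Monoidal functors preserve duals. Consequently, an additive monoidal functor kills $f:X\to Y$ if and only if it kills the mate $\mathbf 1\to Y\otimes X^*$ of $f$.

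In Sections 3–5, $F:D^b(\mathcal C)\to D^b(\mathcal D)$ is a monoidal derived equivalence.

## 3. Proof of Theorem A

**Lemma 3.1.** *Suppose that (b) fails. Then there is an exact sequence*
$$0\to\mathbf 1\xrightarrow{v}M\to N\to0\tag{3.1}$$
*in $\mathcal C$ such that $F(v)$ is a ghost. Moreover, for every $n\ge1$:*

1. *$\operatorname{Ext}^n(N^{\otimes n}\otimes Y,Y)\neq0$ for every nonzero $Y\in\mathcal C$;*
2. *some simple $S\in\mathcal C_0$ has $\mathbf 1$ as a composition factor of $H^{-n}F(S)$.*

*Proof.* Take $v\neq0$ with $H^0F(v)=0$. It is a monomorphism because $\mathbf 1$ is simple, and $F(v)$ is a ghost because $F(\mathbf 1)\cong\mathbf 1$.

Let $\xi:N\to\mathbf 1[1]$ be the connecting morphism. The long exact sequence gives $HF(\xi)\ne0$. Since $HF$ is monoidal, $HF(\xi^{\otimes n}\otimes\mathrm{id}_Y)\ne0$. Thus $\xi^{\otimes n}\otimes \mathrm{id}_Y$ is a nonzero morphism $N^{\otimes n}\otimes Y\to Y[n]$, which proves (1).

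The morphism $\xi^{\otimes n}:N^{\otimes n}\to\mathbf 1[n]$ factors through the component $N_0$ of $N^{\otimes n}$ in $\mathcal C_0$. Hence $H^{-n}F(N_0)$ surjects onto $\mathbf 1$. The long exact sequences attached to a composition series of $N_0$ now give (2). ∎

**(e) ⇒ (b).** This is Lemma 3.1(2).

**(b) ⇒ (c).** We first show that $H(f)\neq0$ implies $HF(f)\ne0$. Passing to the mate, we may assume that $f:\mathbf 1\to Y$. Put $M=Y^0/\operatorname{im}d^{-1}$. The projection defines a chain map $\pi:Y\to M$, and $H^0(\pi)$ is a monomorphism. So $\pi f$ is a nonzero morphism of $\mathcal C$. By (b), $HF(\pi f)\ne0$, and therefore $HF(f)\ne0$.

Now suppose that $H(f)=0$. Again we may assume that $f:\mathbf 1\to Y$. Choose a triangle $X\xrightarrow{g}\mathbf 1\xrightarrow{f}Y\to X[1]$. Then $H(g)\ne0$, so $HF(g)\neq0$ by the first step. Since $\mathbf 1$ is simple, $HF(g)$ is an epimorphism. Hence $HF(f)=0$.

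**(c) ⇒ (a).** Let $S$ be simple, put $a=a(FS)$, and choose a simple subobject $U\subseteq H^a(FS)$. Truncation gives a morphism $u:U[-a]\to FS$ with $H(u)$ a nonzero monomorphism.

By (c), $F^{-1}(u)$ is not a ghost. Its target $S$ is simple, so it is an epimorphism on cohomology. Thus $S\to\operatorname{Cone}(F^{-1}u)$ is a ghost. By (c) again, $FS\to\operatorname{Cone}(u)$ is a ghost, so $H(u)$ is an epimorphism. Therefore $u$ is an isomorphism.

**(a) ⇒ (e).** If $FS$ is a shifted simple object and $\mathbf 1$ occurs in $H^{-1}FS$, then $FS\cong\mathbf 1[1]$. This gives $S\cong\mathbf 1[1]$, which is impossible.

**(c) ⇒ (d).** We know that (c) implies (a). For each simple $S$, write $FS\cong U_S[r(S)]$ with $U_S$ simple. We claim that $r$ is constant on blocks.

Let $e:S\to T[1]$ be nonzero, with $S,T$ simple. Up to shift, $F(e)$ is a nonzero ghost $U_S\to U_T[m]$, where $m=1+r(T)-r(S)$. Hence $m\ge1$.

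Suppose that $m\ge2$. By Yoneda's description of Ext, this morphism factors as $U_S\to W[1]\to U_T[m]$ with $W\in\mathcal D$, and both factors are ghosts. By (c), $e$ is a composite of ghosts
$$S\xrightarrow{f}Z\xrightarrow{g}T[1].$$
The morphism $f$ lifts to $\tau_{\le0}Z$, and then to $\tau_{\le-1}Z$ because $H^0(f)=0$. The restriction of $g$ to $\tau_{\le-1}Z$ is determined by $H^{-1}(g)$, so it is zero. Thus $e=0$, a contradiction.

So $m=1$, which proves the claim. By induction on length, $F$ maps each block into $\mathcal D[r]$, where $r$ is the value on that block. Since $r(\mathbf 1)=0$, we obtain (d).

**(d) ⇒ (e).** This is immediate.

**The tensor equivalence.** We have shown that
$$\mathcal C=\bigoplus_r\mathcal C^{(r)},\qquad \mathcal C^{(r)}=\{M\in\mathcal C:FM\in\mathcal D[r]\}.$$
Condition (c) is symmetric in $F$ and $F^{-1}$. Hence also $\mathcal D=\bigoplus_r\mathcal D^{(r)}$, where $\mathcal D^{(r)}=\{N\in\mathcal D:F^{-1}N\in\mathcal C[-r]\}$.

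On $\mathcal C^{(r)}$, the functor $G=\bigoplus_iH^iF$ agrees with $M\mapsto (FM)[-r]$, which is an equivalence onto $\mathcal D^{(r)}$. Thus $G$ is an equivalence. It is monoidal because it is the composite of $F$, $H$, and the functor forgetting the grading. ∎

In particular, $F$ is simple-shifted if and only if $F^{-1}$ is.

## 4. Proof of Theorem B(1)–(3)

**Lemma 4.1.** *If $Z\in\mathcal C$ has finite type, then $FZ$ lies in $\mathcal D$ and has finite type.*

*Proof.* We may assume that $Z\neq0$. Let $\Sigma$ be the finite set of simple objects occurring in the powers of $Z$. Each composition factor of $H^iF(Z^{\otimes m})$ occurs in $H^iF(S)$ for some $S\in\Sigma$. By (2.1), the numbers $m\,a(FZ)$ and $m\,b(FZ)$ are therefore bounded independently of $m$. So $a(FZ)=b(FZ)=0$. The same observation about composition factors shows that $FZ$ has finite type. ∎

Suppose now that $F$ is not simple-shifted. By Theorem A, Lemma 3.1 applies to both $F$ and $F^{-1}$. We derive a contradiction from each hypothesis.

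**Case (1).** Each $FS$ is bounded. Applying Lemma 3.1(2) with $n$ large, we therefore find a simple $S\in\mathcal C_0$, outside the finite exceptional set, such that $\mathbf 1$ occurs in $H^{-n}FS$. Say that $S\otimes S^*$ has finite type; the other case is identical.

By Lemma 4.1, $FS\otimes(FS)^*$ lies in $\mathcal D$ and has finite type. By (2.1), $FS\cong X[n]$ for some $X\in\mathcal D$, and then $X\otimes X^*$ has finite type. Since $\mathbf 1$ is a subquotient of $X$, it is a subquotient of $X^*$. So $X$ is a subquotient of $X\otimes X^*$, and hence has finite type. Lemma 4.1 for $F^{-1}$ gives $S[-n]\cong F^{-1}X\in\mathcal C$. This contradicts $n\geq1$.

**Case (2).** Choose $n\ge1$ larger than $b(FS)$ for all the finitely many non-self-dual simple $S\in\mathcal C_0$. By Lemma 3.1(2) for $F^{-1}$, there is a simple $U\in\mathcal D$ such that $\mathbf 1$ occurs in $H^{-n}(K)$, where $K=F^{-1}U$. The object $K$ is indecomposable, so all its cohomology lies in $\mathcal C_0$.

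Put $a=a(K)\le-n$, and choose a simple subobject $S\subseteq H^a(K)$. We obtain a morphism $u:S[-a]\to K$ that is a monomorphism on cohomology. Since $F(u):(FS)[-a]\to U$ is nonzero, we have $b(FS)+a\ge0$. Thus $b(FS)\ge n$, and $S$ is self-dual. Consider
$$K^*\xrightarrow{u^*}S^*[a]\cong S[a]\xrightarrow{u[2a]}K[2a].$$
On $H^{-a}$ this is an epimorphism onto $S$ followed by a monomorphism, so it is nonzero. Applying $F$ gives a nonzero morphism $U^*\to U[2a]$ with $2a<0$. This is impossible.

**Case (3).** By Lemma 3.1(1), every nonzero object has infinite injective dimension. By duality, every nonzero object also has infinite projective dimension. ∎

## 5. Proof of Theorem B(4)

Let $c$ be the braiding of $\mathcal C$. With the Koszul sign rule, it extends to a natural isomorphism $c_{X,Y}:X\otimes Y\to Y\otimes X$ on $D^b(\mathcal C)$. We use only its naturality and the identity $c_{\mathbf 1,\mathbf 1}=\mathrm{id}$.

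Fix $n\geq2$, and let $R=k\langle s_1,\dots,s_{n-1}\rangle$ be the free algebra. For $X\in D^b(\mathcal C)$, let $s_i$ act on $X^{\otimes n}$ by $c_{X,X}$ in positions $i,i+1$. Define
$$\operatorname{Nil}(X)=\{r\in R: r\text{ acts nilpotently on }X^{\otimes n}\}.$$
By naturality, $\operatorname{Nil}(X)\subseteq\operatorname{Nil}(X')$ whenever $X'$ is a direct summand of $X$. The next lemma shows that this invariant can be computed using either $H$ or $HF$.

**Lemma 5.1.** *Let $X\to Y\to Z\xrightarrow{\delta}X[1]$ be a distinguished triangle. If $\delta$ or $F(\delta)$ is a ghost, then $\operatorname{Nil}(Y)=\operatorname{Nil}(X\oplus Z)$.*

*Proof.* First, a ghost endomorphism $f$ of a nonzero bounded complex $K$ is nilpotent. To see this, let $\iota:\tau_{<b(K)}K\to K$ be the truncation morphism. Since $f$ vanishes on top cohomology, it factors through $\iota$. By induction on the amplitude, $f^m\iota=0$ for some $m$. So $f^{m+1}=0$.

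Choose $h=H$ or $h=HF$ such that $h(\delta)=0$. Since $F$ is faithful, the previous paragraph shows that an endomorphism $f$ in $D^b(\mathcal C)$ is nilpotent if and only if $h(f)$ is nilpotent.

Because $h$ is monoidal, $c$ induces maps
$$\gamma_{A,B}:hA\otimes hB\to hB\otimes hA$$
that are natural in $A,B\in D^b(\mathcal C)$. The generators of $R$ act on $h(Y^{\otimes n})\cong(hY)^{\otimes n}$ through $\gamma_{Y,Y}$.

The sequence $0\to hX\to hY\to hZ\to0$ is exact. Filter $(hY)^{\otimes n}$ by the number of factors lying in $hX$. By exactness of $\otimes$, the associated graded object is $(hX\oplus hZ)^{\otimes n}$.

Naturality of $\gamma$ for $X\to Y$ shows that $R$ preserves this filtration. Naturality for $Y\to Z$ then identifies the action on the associated graded object with the one given by $\gamma_{X,X}$, $\gamma_{X,Z}$, $\gamma_{Z,X}$ and $\gamma_{Z,Z}$. This is the action on $h((X\oplus Z)^{\otimes n})$. An endomorphism preserving a finite filtration is nilpotent exactly when its associated graded endomorphism is, and the lemma follows. ∎

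Suppose that $F$ is not simple-shifted, and take the sequence (3.1). It gives two triangles
$$\mathbf 1\to M\to N\xrightarrow{\xi}\mathbf 1[1],\qquad M\to N\to\mathbf 1[1]\xrightarrow{-v[1]}M[1].$$
Here $\xi$ and $F(v[1])$ are ghosts. Apply Lemma 5.1 to both triangles, after adding a common direct summand to the first two terms. For every $Z\in D^b(\mathcal C)$ we obtain
$$\operatorname{Nil}(M\oplus Z)=\operatorname{Nil}(N\oplus\mathbf 1\oplus Z)=\operatorname{Nil}(M\oplus\mathbf 1[1]\oplus\mathbf 1\oplus Z).$$
Iterating $n$ times and passing to a direct summand gives
$$\operatorname{Nil}(M)\subseteq\operatorname{Nil}(\mathbf 1^{\oplus n}).\tag{5.1}$$

The action of $R$ on $(\mathbf 1^{\oplus n})^{\otimes n}$ is the permutation action on $(k^n)^{\otimes n}$, whose image is the group algebra $k\mathfrak S_n$. By (5.1), the kernel of $R\to\operatorname{End}(M^{\otimes n})$ maps to a nil ideal of $k\mathfrak S_n$, and hence into its radical. So $k\mathfrak S_n/\mathrm{rad}$ is a quotient of a subalgebra of $\operatorname{End}(M^{\otimes n})$. For every simple $k\mathfrak S_n$-module $V$, it follows that
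$$(\dim V)^2\le\dim\operatorname{End}(M^{\otimes n})\le\ell(M^{\otimes n})^2.\tag{5.2}$$
The object $M$ does not depend on $n$.

It remains to exhibit large simple modules. Let $p=\operatorname{char}k$ if this is positive, and let $p=2$ otherwise. Consider the partition
$$\lambda=\big((p-1)m,\,(p-1)(m-1),\,\dots,\,p-1\big)\quad\text{of}\quad n=(p-1)m(m+1)/2.$$
Its hook lengths have the form $pi+j$ with $0\le i<m$ and $1\le j\le p-1$. They are prime to $p$ and smaller than $pm$.

By the hook formula, the corresponding character has $p$-defect zero. By the Brauer–Nesbitt theorem, the Specht module $V$ of shape $\lambda$ is therefore simple over $k$. Its dimension satisfies
$$\dim V\ \ge\ \frac{n!}{(pm)^n}\ \ge\ \Big(\frac{n}{e\,pm}\Big)^n\ \ge\ \Big(\frac m{4e}\Big)^n.$$
Letting $m\to\infty$ in (5.2) contradicts moderate growth. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

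Let $k=\mathbb C$, and fix a transcendental number $t$. We treat two versions of the construction together.

- In the *planar* version, "structured category" means pivotal category, and "structured functor" means pivotal monoidal functor.
- In the *symmetric* version, these terms mean rigid symmetric monoidal category and symmetric monoidal functor.

We say that an object has dimension $d\in\mathbb C$ if its left and right dimensions both equal $d\cdot\mathrm{id}_{\mathbf 1}$. A *pair* $\mathbf B$ consists of two objects and two morphisms $\alpha,\beta:B_0\to B_1$.

### 6.1. The free category on a pair

For $n\ge1$ put
$$d_0=(-1)^n\,nt,\qquad d_1=(-1)^n(n+1)t.$$
Consider words in the letters $X_0,X_1,X_0^*,X_1^*$. A *diagram* $w\to w'$ is a pairing, by oriented strands, of the letters of $w$ (at the bottom) and $w'$ (at the top), subject to the following rules.

- Each strand starts at a bottom $X_i$ or a top $X_i^*$, and ends at a top $X_j$ or a bottom $X_j^*$, with $i\le j$.
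- A strand with $(i,j)=(0,1)$ carries one label, $\alpha$ or $\beta$. Other strands are unlabelled.
- In the planar version, the pairing is noncrossing.

Morphisms are linear combinations of diagrams. The tensor product is juxtaposition and composition is stacking. A closed loop arising in a composition has a single index $i$, and it is replaced by the scalar $d_i$.

Let $\mathcal A_n$ be the additive Karoubi envelope of this category. It is a structured category containing the pair $\mathbf X=(\alpha,\beta:X_0\to X_1)$. The coherence theorems for the graphical calculus of pivotal and rigid symmetric categories (see [Sel, §4]) give the following universal property.

> **(U)** A pair of dimensions $(d_0,d_1)$ in an additive, idempotent-complete, $\mathbb C$-linear structured category is the image of $\mathbf X$ under a structured functor from $\mathcal A_n$. Two structured functors from $\mathcal A_n$ to any structured category are isomorphic if they send $\mathbf X$ to isomorphic pairs.

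Give $X_1$ weight $1$, give $X_1^*$ weight $-1$, and give $X_0,X_0^*$ weight $0$. Let $|w|$ be the total weight of a word $w$. Counting endpoints of index $1$ shows that a diagram $w\to w'$ has exactly $|w'|-|w|$ labels.

Let $\mathcal A_n^i$ consist of the direct summands of finite sums of words of weight $i$. Then
$$\operatorname{Hom}(\mathcal A_n^i,\mathcal A_n^j)=0\qquad\text{for }j<i.\tag{6.1}$$

**Lemma 6.1.** *Each $\mathcal A_n^i$ is semisimple.*

*Proof.* Let $E$ be the endomorphism algebra of a finite sum of words of weight $i$. We must show that $E$ is semisimple. It has a basis of unlabelled diagrams, which spans a form $E_0$ of $E$ over $\mathbb Q(t)$. Order this field so that $u=(-1)^nt$ exceeds every rational number. The loop values are then $nu$ and $(n+1)u$.

Reflecting diagrams in a horizontal line and reversing orientations defines an anti-involution $\dagger$. For diagrams $f,g:w\to w'$ with $2m$ endpoints, let $\langle f,g\rangle$ be the value of the closure of $f^\dagger g$. This closure has at most $m$ loops, with equality exactly when $f=g$. So the Gram matrix is $u^m(\Delta+O(u^{-1}))$, where $\Delta$ is diagonal with positive rational entries. It is therefore positive definite.

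It follows that $f^\dagger f\neq0$ for every nonzero $f\in E_0$: the closures of the diagonal entries of $f^\dagger f$ have positive sum. Suppose that $f\neq0$ lies in the radical. Then $g=f^\dagger f$ is nonzero, self-adjoint and nilpotent. But $g^2=g^\dagger g\ne0$, and inductively $g^{2^r}\ne0$ for all $r$, a contradiction. Thus $E_0$ is semisimple. In characteristic zero, so is its scalar extension $E$. ∎

By the Krull–Schmidt theorem, every object of $\mathcal A_n$ is a finite sum of simple objects of the categories $\mathcal A_n^i$. Define the *depth* of such a simple object to be the least length of a word containing it as a summand.

**Lemma 6.2.** *The dimension of a simple object $S$ of depth $l$ is a polynomial in $\mathbb Q[t]$ of degree exactly $l$.*

*Proof.* We use induction on $l$. Let $w$ be a word of length $l$ containing $S$. Then $\operatorname{End}(w)=\mathbb C\Gamma\oplus J$. Here $\Gamma$ is the group of diagrams all of whose strands join bottom to top, and $J$ is the ideal of morphisms factoring through sums of shorter words. The group $\Gamma$ is trivial in the planar version and is a product of symmetric groups in the symmetric version.

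By semisimplicity, $J$ is the endomorphism algebra of the sum of the simple summands of $w$ of depth less than $l$. Since $\mathbb Q$ is a splitting field for $\Gamma$, there is therefore a primitive idempotent $e\in\mathbb Q\Gamma$ whose image in $w$ is the sum of $S$ and simple objects of smaller depth.

The coefficient of the identity in $e$ is nonzero. The closure of the identity diagram has $l$ loops, and the closure of any other element of $\Gamma$ has fewer. So the left and right traces of $e$ equal the same polynomial of degree $l$. Subtracting the dimensions of the summands of smaller depth proves the claim. ∎

### 6.2. The tensor categories

We recall the standard conventions for complexes. If $\mathcal B$ is an additive structured category, then so are the category $\operatorname{Ch}^b(\mathcal B)$ of bounded complexes and the homotopy category $K^b(\mathcal B)$. We use the Koszul sign rule, under which
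$$\dim M=\sum_i(-1)^i\dim M^i.$$
Totalization $\operatorname{Tot}:\operatorname{Ch}^b(\operatorname{Ch}^b(\mathcal B))\to\operatorname{Ch}^b(\mathcal B)$ is a structured functor, and it induces a triangulated functor on homotopy categories.

These facts need no braiding on $\mathcal B$. In each component, every structure map is a structure map of $\mathcal B$ multiplied by a sign depending only on degrees. The signs are those for complexes of vector spaces, where totalization is symmetric and hence pivotal.

Define the full subcategory of *linear complexes*
$$\mathcal L_n=\{M\in\operatorname{Ch}^b(\mathcal A_n):M^i\in\mathcal A_n^i\text{ for all }i\}.$$
It is closed under tensor products and duals. By (6.1), all homotopies between linear complexes vanish. Hence $\mathcal L_n\to K^b(\mathcal A_n)$ is fully faithful.

We use two general results.

- **[Sch, §4].** Suppose that a set $\Sigma$ of objects generates a $\mathbb C$-linear triangulated category under shifts and cones. Suppose that for $S,T\in\Sigma$ we have $\operatorname{Hom}(S,T[m])=0$ for $m<0$, and that $\operatorname{Hom}(S,T)$ is $\mathbb C$ if $S=T$ and $0$ otherwise. Then the extension closure of $\Sigma$ is the heart of a bounded $t$-structure. This heart has finite length, and its simple objects are the members of $\Sigma$.
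- **[CHZ, Theorem B].** Let $\mathcal L$ be the heart of a bounded $t$-structure on $\mathcal T$. A triangulated functor $D^b(\mathcal L)\to\mathcal T$ extending the inclusion is an equivalence if it is essentially surjective.

**Lemma 6.3.** *The category $\mathcal L_n$ is a tensor category, and it is the heart of a bounded $t$-structure on $K^b(\mathcal A_n)$. Its simple objects are the $S[-i]$ with $S\in\mathcal A_n^i$ simple. Its short exact sequences are termwise split. Totalization induces a monoidal triangulated functor*
$$\rho_n:D^b(\mathcal L_n)\to K^b(\mathcal A_n)$$
*extending the inclusion.*

*Proof.* The objects $S[-i]$ generate $K^b(\mathcal A_n)$. A nonzero morphism $S[-i]\to T[-j][m]$ requires $m=j-i$, and then $m\geq0$ by (6.1). For $m=0$ the required Hom condition is Lemma 6.1. So the first quoted result applies.

A linear complex is an iterated extension of its terms. Conversely, if $M,N$ are linear, the cone of a chain map $M[-1]\to N$ has terms $M^i\oplus N^i$, so it is linear. Thus the heart is $\mathcal L_n$, up to isomorphism of objects. Together with full faithfulness, this description of extensions shows that short exact sequences are termwise split.

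Hence $\mathcal L_n$ is abelian, rigid and of finite length, with $\operatorname{End}(\mathbf 1)=\mathbb C$. It is a tensor category.

The totalization of a termwise split short exact sequence is contractible. Short exact sequences generate the triangulated subcategory of acyclic complexes in $K^b(\mathcal L_n)$. So $\operatorname{Tot}:K^b(\mathcal L_n)\to K^b(\mathcal A_n)$ descends to $D^b(\mathcal L_n)$, along with its monoidal structure. ∎

### 6.3. The derived equivalences

Write $\mathbf X$ and $\mathbf X'$ for the generating pairs of $\mathcal A_n$ and $\mathcal A_{n+1}$. Their dimensions satisfy
$$(d_0',d_1')=(-d_1,\ d_0-2d_1),\qquad(d_0,d_1)=(d_1'-2d_0',\ -d_0').\tag{6.2}$$

Define a pair $\mathbf P$ in $\mathcal L_n$ by
$$P_0=X_1[-1],\qquad P_1=\big(X_0\xrightarrow{\binom\alpha\beta}X_1\oplus X_1\big)\quad\text{in degrees }0,1,$$
with the two inclusions $P_0\to P_1$ as its arrows. Define a pair $\mathbf Q$ in $\operatorname{Ch}^b(\mathcal A_{n+1})$ by
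$$Q_0=\big(X_0'\oplus X_0'\xrightarrow{(\alpha'\ \beta')}X_1'\big)\quad\text{in degrees }-1,0,\qquad Q_1=X_0'[1],$$
with the two projections $Q_0\to Q_1$ as its arrows.

By (6.2), $\mathbf P$ has the dimensions of $\mathbf X'$, and $\mathbf Q$ has those of $\mathbf X$. So (U) gives structured functors
$$\varphi:\mathcal A_{n+1}\to\mathcal L_n,\quad\mathbf X'\mapsto\mathbf P,\qquad\qquad\psi:\mathcal A_n\to\operatorname{Ch}^b(\mathcal A_{n+1}),\quad\mathbf X\mapsto\mathbf Q.$$
Applying them termwise and totalizing gives structured triangulated functors
$$\Phi:K^b(\mathcal A_{n+1})\to K^b(\mathcal A_n),\qquad\Psi:K^b(\mathcal A_n)\to K^b(\mathcal A_{n+1}).$$

**Proposition 6.4.** *The functors $\Phi$ and $\rho_n$ are equivalences.*

*Proof.* For pairs in a triangulated category, write $\mathbf B\rightsquigarrow\mathbf B'$ if there are an isomorphism $\theta:B_1\to B_0'[1]$ and a distinguished triangle
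$$B_0'\oplus B_0'\xrightarrow{(\alpha'\ \beta')}B_1'\longrightarrow B_0\xrightarrow{\binom{\theta\alpha}{\theta\beta}}B_0'[1]\oplus B_0'[1].$$
Triangulated functors preserve this relation. By axiom TR3 and the triangulated five lemma, each of two related pairs determines the other up to isomorphism.

By construction, $\mathbf X\rightsquigarrow\Phi\mathbf X'$ and $\Psi\mathbf X\rightsquigarrow\mathbf X'$; any sign in the connecting morphism is absorbed in $\theta$. Applying $\Psi$ to the first relation and comparing with the second gives $\Psi\Phi\mathbf X'\cong\mathbf X'$. Applying $\Phi$ to the second and comparing with the first gives $\Phi\Psi\mathbf X\cong\mathbf X$.

By (U), the restriction of $\Phi\Psi$ to $\mathcal A_n$ is isomorphic to the inclusion $\mathcal A_n\to K^b(\mathcal A_n)$. Hence $\Phi\Psi$ is bijective on $\operatorname{Hom}(A,B[m])$ for all $A,B\in\mathcal A_n$ and all $m$; for $m\neq0$, both source and target vanish. Since $\mathcal A_n$ generates $K^b(\mathcal A_n)$, the five lemma shows that $\Phi\Psi$ is fully faithful. Its essential image is then a triangulated subcategory containing $\mathcal A_n$, so $\Phi\Psi$ is an equivalence. The same argument applies to $\Psi\Phi$. Therefore $\Phi$ is an equivalence.

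Since $\varphi$ takes values in $\mathcal L_n$, the functor $\Phi$ factors as
$$K^b(\mathcal A_{n+1})\xrightarrow{\ \varphi\ }D^b(\mathcal L_n)\xrightarrow{\ \rho_n\ }K^b(\mathcal A_n).\tag{6.3}$$
So $\rho_n$ is essentially surjective. By [CHZ, Theorem B], it is an equivalence. ∎

For every $n\geq1$ we have obtained monoidal triangulated equivalences
$$D^b(\mathcal L_{n+1})\simeq K^b(\mathcal A_{n+1})\simeq K^b(\mathcal A_n)\simeq D^b(\mathcal L_n).$$
In the symmetric version they are symmetric. The composite sends the simple object $X_1'[-1]$ to a shift of $P_1$, which has length three.

### 6.4. The categories are pairwise inequivalent

For a simple object $S$ with an isomorphism $j:S\to S^{**}$, the squared norm
$$|S|^2=\operatorname{Tr}(j)\operatorname{Tr}\big((j^{-1})^*\big)$$
does not depend on $j$ [EGNO, §7.21]. It is therefore preserved by tensor equivalences. In a pivotal category it is the product of the left and right dimensions of $S$.

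By Lemmas 6.2 and 6.3, the squared norm of a simple object $S[-i]$ of $\mathcal L_n$ is a polynomial in $\mathbb Q[t]$ whose degree is twice the depth of $S$. The simple objects of depth one are $X_0,X_1,X_0^*,X_1^*$. So the squared norms of degree two are exactly
$$n^2t^2\qquad\text{and}\qquad(n+1)^2t^2.$$
Since $t$ is transcendental, the set of squared norms determines $n$. Thus $\mathcal L_n$ and $\mathcal L_m$ are not tensor equivalent for $n\ne m$.

### 6.5. The planar categories come from Hopf algebras

Take the planar version. Give the category of finite-dimensional representations of $\mathbb Z=\langle g\rangle$ the pivotal structure twisted by $g$. Its left and right dimensions are the traces of $g$ and $g^{-1}$.

Choose $q_i\in\mathbb C^\times$ with $q_i+q_i^{-1}=d_i$, and let $g$ act on $V_i=\mathbb C^2$ by $\operatorname{diag}(q_i,q_i^{-1})$. Apply (U) to the pair of zero maps $V_0\to V_1$, and then forget the action. This gives a monoidal functor $\omega:\mathcal A_n\to\operatorname{Vec}$.

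The functor
$$\mathcal L_n\to\operatorname{Vec},\qquad M\mapsto\bigoplus_i\omega(M^i)$$
is monoidal. It is exact because short exact sequences are termwise split. It is faithful because $\mathbf 1$ embeds in $M\otimes M^*$ for every $M\neq0$. By Tannaka reconstruction [EGNO, §5.4], $\mathcal L_n$ is tensor equivalent to the category of finite-dimensional comodules over a Hopf algebra $\mathcal H_n$.

The first functor in (6.3) is an equivalence. So every object of $\mathcal L_n$ is a cohomology object of a complex with terms in $\varphi(\mathcal A_{n+1})$. It is therefore a subquotient of a sum of tensor words in $P_0,P_1,P_0^*,P_1^*$. Hence $\mathcal H_n$ is generated as an algebra by the finitely many matrix coefficients of these four comodules. This completes the proof of Theorem C. ∎

## References

- **[AR]** P. Achar, S. Riche, *Koszul duality and semisimplicity of Frobenius*, Ann. Inst. Fourier 63 (2013), 1511–1612.
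- **[Bal]** P. Balmer, *Homological support of big objects in tensor-triangulated categories*, J. Éc. polytech. Math. 7 (2020).
- **[BGP]** I. Bernstein, I. Gelfand, V. Ponomarev, *Coxeter functors and Gabriel's theorem*, Russian Math. Surveys 28 (1973).
- **[BHR]** T. Barthel, L. Hyslop, M. Ramzi, *Geometric points in tensor triangular geometry*, arXiv:2603.25664.
- **[Big]** S. Biglari, *A Künneth formula in tensor triangulated categories*, J. Pure Appl. Algebra 210 (2007).
- **[CHZ]** X.-W. Chen, Z. Han, Y. Zhou, *Derived equivalences via HRS-tilting*, Adv. Math. 354 (2019); arXiv:1804.05629.
- **[Cou]** K. Coulembier, *Another counterexample to the Nerves of Steel Conjecture*, arXiv:2609.03489.
- **[EGNO]** P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.
- **[Hys]** L. Hyslop, *A nilpotence theorem for rational rigid 2-rings of moderate growth*, arXiv:2605.24637.
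- **[Jan]** J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., AMS, 2003.
- **[Sch]** O. Schnürer, *Simple-minded subcategories and t-structures*, note, Universität Paderborn.
- **[Sel]** P. Selinger, *A survey of graphical languages for monoidal categories*, in *New Structures for Physics*, Springer, 2011.
- **[Tan]** S. Tan, *Derived reconstruction of semisimple tensor and module categories*, arXiv:2609.06753.
- **[XZ]** Y. Xu, J. Zheng, *Hopf algebras are determined by their monoidal derived categories*, arXiv:2502.16619.
- **[Yu1]** J. Yu, *On derived categories of module categories over multiring categories*, arXiv:2601.03128.
- **[Yu2]** J. Yu, *Simple-shifted monoidal derived equivalences for tensor categories*, arXiv:2610.26196.
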